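\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}

\DeclareMathOperator{\rk}{rk}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title[Counterexamples to the Merino--Welsh Inequality]{Highly Connected Counterexamples to the Merino--Welsh Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A matroid $M$ satisfies the \emph{Merino--Welsh inequality} if its Tutte polynomial obeys $\max\{T_M(2,0),T_M(0,2)\}\ge T_M(1,1)$. This is known to fail for certain matroids with $2$-element circuits, and to hold when, for some $\ell\ge 4$, all circuits and cocircuits have sizes between $\ell$ and roughly $\ell^4$. We show that no constant lower bound on these sizes is enough by itself. For every integer $t\ge 3$ and every field $\F$, there is a $t$-connected $\F$-representable matroid with $8t^24^t$ elements for which the inequality fails. In particular, it fails for binary matroids of arbitrarily high connectivity. The ground sets of our matroids are cyclically arranged into alternating $t$-element circuits and $t$-element cocircuits. We also obtain arbitrarily large $t$-connected examples that are daisies with petals of bounded size, and for which the inequality fails by an exponential factor.
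\end{abstract}

\maketitle

\section{Introduction}

If $M$ is the cycle matroid of a connected graph and $T_M$ is its Tutte polynomial, then $T_M(1,1)$, $T_M(2,0)$, and $T_M(0,2)$ count the spanning trees, the acyclic orientations, and the totally cyclic orientations of the graph, respectively. Merino and Welsh~\cite{MW} conjectured that, when the graph has no loops and no bridges,
\begin{equation}\label{mw}
\max\{T_M(2,0),\,T_M(0,2)\}\ge T_M(1,1).
\end{equation}
Conde and Merino~\cite{CM} proposed the stronger inequalities in which the maximum is replaced by the arithmetic mean or the geometric mean.

Inequality~(\ref{mw}) makes sense for all matroids without loops or coloops, and it holds for many of them. These include wheels, whirls, and paving matroids~\cite{CMNR}, series-parallel matroids~\cite{NR}, lattice path matroids~\cite{KMR}, and split matroids~\cite{FS}. However, Beke, Cs\'aji, Csikv\'ari, and Pituk~\cite{BCCP} showed that it is false in general. Their examples are built from the uniform matroids $U_{2k,3k}$, for large $k$, by replacing each element with a parallel pair.

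It is natural to suspect that small circuits and cocircuits are to blame, and Csikv\'ari~\cite{Cs} gave strong evidence for this. He proved that (\ref{mw}) holds if, for some $\ell\ge 4$, the size of every circuit and every cocircuit of $M$ lies between $\ell$ and $(\ell-2)^2(\ell^2-4\ell+2)$. This leaves the following question.
\begin{quote}
Is there an integer $\ell$ such that (\ref{mw}) holds whenever every circuit and every cocircuit of $M$ has at least $\ell$ elements?
\end{quote}
Knauer, Mart\'inez-Sandoval, and Merino~\cite{KMM} recently reported that a conjecture of Csikv\'ari in this direction remains open, even in a weakened form. In this paper, we answer the question in the negative. The answer stays negative if we require high connectivity and representability over any given field.

Let $t$ be an integer exceeding one. We call a matroid {\em $t$-alternating} if its ground set has a cyclic ordering that can be cut into consecutive $t$-element sets
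$$C_1,\, D_1,\, C_2,\, D_2,\, \ldots,\, C_m,\, D_m$$
such that each $C_i$ is a circuit and each $D_i$ is a cocircuit. Our main result is the next theorem.

\begin{theorem}
\label{main1}
Let $\F$ be a field, and let $t$ and $m$ be integers with $t\ge 3$ and $m\ge 4t\cdot 4^t$. Then there is a $t$-connected, $t$-alternating, $\F$-representable matroid $M$ with $2mt$ elements such that
$$\frac{\max\{T_M(2,0),\,T_M(0,2)\}}{T_M(1,1)}\le 5mt\,e^{-m/4^t}\le \frac{1}{10}.$$
\end{theorem}

\noindent As $M$ is $t$-connected, all of its circuits and cocircuits have at least $t$ elements. Choosing $m=4t\cdot 4^t$, we get $n$-element counterexamples to (\ref{mw}), and hence to its two stronger forms, whose connectivity is at least $\frac12\log_2 n-\log_2\log_2 n-1$. We know of no earlier counterexample that is $3$-connected, nor of one that is binary. The theorem says nothing about the original conjecture for graphs.

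Jackson~\cite{Ja} proved that $T_M(x,0)\,T_M(0,x)\ge T_M(1,1)^2$ for all matroids without loops or coloops when $x=3$, and Csikv\'ari~\cite{Cs} lowered $3$ to $2.355$. The examples in~\cite{BCCP} show that $x$ cannot be taken below the largest root $x_0\approx 2.2267$ of $x^3-9(x-1)$. Our second theorem shows that this obstruction is already present for binary matroids, and that, for each fixed connectivity, the best value of $x$ strictly exceeds two.

\begin{theorem}
\label{main2}
Let $\F$ be a field, let $t\ge 2$ be an integer, and suppose that either
\begin{enumerate}[{\rm (i)}]
\item $t=2$ and $2\le x<x_0$, or
\item $x=2+\dfrac{1}{t2^t}$.
\end{enumerate}
Then there are infinitely many $t$-connected $\F$-representable matroids $M$ such that $\max\{T_M(x,0),\,T_M(0,x)\}<T_M(1,1)$.
\end{theorem}

Wheels, whirls, and lattice path matroids are all assembled along a cycle or a path of low-order separations. Such a structure does not rescue~(\ref{mw}) either. The terms in the next theorem are defined in Section~\ref{prelim}.

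\begin{theorem}
\label{main3}
Let $\F$ be a field, and let $t$ and $k$ be integers with $k>t\ge 3$. Then there is a $t$-connected, $t$-alternating, $\F$-representable matroid $M$ that has a $(4t+1)$-daisy with $k$ petals, each of size $8t^24^t$, such that
$$\max\{T_M(2,0),\,T_M(0,2)\}\le 10^{-k}\,T_M(1,1).$$
\end{theorem}

\noindent In particular, for fixed $t$, these matroids have bounded path-width.

Our construction has parallels in the work of Brettell, Chun, Fife, and Semple~\cite{BCFS} on $t$-cyclic matroids. They prescribe $t$-element circuits and cocircuits along a cyclic ordering and control the rest of the matroid by orthogonality. They also raise the order of the resulting separations by \emph{inflation}, that is, by an elementary quotient followed by an elementary lift. There are two main differences. Our prescribed sets are disjoint, whereas theirs overlap, and our quotients and lifts keep the prescribed sets, whereas theirs enlarge them.

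The reason such an arrangement defeats (\ref{mw}) is easy to state. A basis can meet each $C_i$ and each $D_i$ in $2^t-1$ ways and, in a sufficiently inflated matroid, almost no other restriction is visible on an exponential scale. A set counted by $T_M(2,0)$ can meet $D_i$ in up to $2^t$ ways, but it can meet $C_i$ in at most $2^t-2$ ways. Thus each pair $(C_i,D_i)$ favours the bases, since
$$(2^t-1)^2=2^t(2^t-2)+1.$$
For $t=2$, the resulting ratio $9/8$ is the one that drives the examples in~\cite{BCCP}. The generic member of our family is a free product in the sense of Crapo and Schmitt~\cite{CS}. To work over small fields, we use random matrices in place of generic ones.

Section~\ref{prelim} collects the standard facts that we need. In Section~\ref{build}, we bound $T_M(x,0)$ and $T_M(0,x)$ for $t$-alternating matroids and describe the construction. Theorems~\ref{main1} and~\ref{main2} are proved in Section~\ref{proofs}. Section~\ref{flowers} contains the proof of Theorem~\ref{main3} and ends with a conjecture.

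\section{Preliminaries}
\label{prelim}

For undefined matroid terms, see Oxley~\cite{Ox}. We write $[n]$ for $\{1,2,\ldots,n\}$. \emph{Orthogonality} is the property that no circuit meets a cocircuit in a single element. If $A$ is a matrix, then $\rk A$ is its rank, and $A[U,W]$ is its submatrix with rows $U$ and columns $W$. The matrix with no rows and no columns is regarded as non-singular.

\medskip
\noindent {\bf Tutte polynomials.} The Tutte polynomial of a matroid $M$ with ground set $E$ is
$$T_M(x,y)=\sum_{X\subseteq E}(x-1)^{r(M)-r(X)}(y-1)^{|X|-r(X)}.$$
Thus $T_M(1,1)$ is the number of bases of $M$, and $T_{M^*}(x,y)=T_M(y,x)$. Given a linear order on $E$, a {\em broken circuit} is a set obtained from a circuit by removing its least element. We use Whitney's broken-circuit theorem in the following form (see, for example,~\cite{Bj}).

\begin{theorem}
\label{whitney}
Let $M$ be a loopless matroid whose ground set is linearly ordered. Then
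$$T_M(x,0)=\sum_S (x-1)^{r(M)-|S|},$$
where the sum is over all subsets $S$ of $E(M)$ that contain no broken circuit.
\end{theorem}

\noindent {\bf Connectivity.} For a partition $(X,Y)$ of $E$, let
$$\lambda(X)=r(X)+r(Y)-r(M)=r(X)+r^*(X)-|X|.$$
The partition is a {\em $j$-separation} if $\lambda(X)<j\le \min\{|X|,|Y|\}$, and $M$ is {\em $t$-connected} if it has no $j$-separation with $j<t$. Equivalently, $M$ is $t$-connected if and only if
\begin{equation}\label{conn}
\lambda(X)\ge \min\{|X|,|Y|\}\quad\text{whenever}\quad \lambda(X)\le t-2.
\end{equation}
Following Aikin and Oxley~\cite{AO}, a partition $(E_1,E_2,\ldots,E_k)$ of $E$ with $k\ge 4$ is a {\em $j$-daisy} with {\em petals} $E_1,E_2,\ldots,E_k$ if, for all non-empty proper subsets $I$ of $[k]$, we have $\lambda(\bigcup_{i\in I}E_i)=j-1$ precisely when $I$ is consecutive in the cyclic order $(1,2,\ldots,k)$.

\medskip
\noindent {\bf Matrices.} Let $A$ be a matrix over $\F$ with rows labelled by $B$ and columns labelled by $E-B$, and let $M=M[I\,|\,A]$. We identify each element of $M$ with its column in $\F^B$. Since $r(X)=|X\cap B|+\rk A[B-X,X-B]$ for all $X\subseteq E$, we have the next well-known lemma.

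\begin{lemma}
\label{matrix}
Let $(X,Y)$ be a partition of $E$.
\begin{enumerate}[{\rm (i)}]
\item If $|X|=|B|$, then $X$ is a basis of $M$ if and only if $A[B-X,X-B]$ is non-singular.
\item $\lambda(X)=\rk A[X\cap B,\,Y-B]+\rk A[Y\cap B,\,X-B]$.
\end{enumerate}
\end{lemma}

A vector or matrix over $\F$ is {\em random} if its entries are chosen independently and uniformly from $\{0,1\}$. The following observation, usually credited to Odlyzko~\cite{Od}, lets us treat all fields at once.

\begin{lemma}
\label{odlyzko}
A random vector in $\F^s$ lies in a given $d$-dimensional affine subspace with probability at most $2^{d-s}$.
\end{lemma}

\begin{proof}
There are $d$ coordinates such that each vector in the subspace is determined by its entries in these coordinates. So the subspace contains at most $2^d$ members of $\{0,1\}^s$.
\end{proof}

\section{Construction}
\label{build}

We begin with the upper bound, which depends only on the arrangement of circuits and cocircuits.

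\begin{lemma}
\label{upper}
Let $t\ge 2$, and let $M$ be a $t$-alternating matroid with $2mt$ elements and rank $mt$. Then, for all $x>1$,
$$\max\{T_M(x,0),\,T_M(0,x)\}\le \left(\frac{x^t(x^t-x)}{(x-1)^t}\right)^{m}.$$
\end{lemma}

\begin{proof}
Every element of $M$ is in a circuit of size $t\ge 2$ or in a cocircuit, so $M$ is loopless. Order $E(M)$ linearly, and let $w=1/(x-1)$. If $S$ contains no broken circuit, then, for all $i\in[m]$, the set $S\cap C_i$ is neither $C_i$ nor the broken circuit obtained from $C_i$. Summing over all sets with this weaker property, it follows by Theorem~\ref{whitney} that
$$T_M(x,0)\le (x-1)^{mt}\left((1+w)^t-w^t-w^{t-1}\right)^m(1+w)^{mt}.$$
Since $1+w=x/(x-1)$ and $w^t+w^{t-1}=x/(x-1)^t$, this is the stated bound. The dual of $M$ is also $t$-alternating with rank $mt$, so the same bound holds for $T_M(0,x)$.
\end{proof}

Now fix a field $\F$ and integers $t\ge 2$ and $m\ge 1$. Let
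$$n=2mt\quad\text{and}\quad s=m(t-1).$$
Let $E$ be the disjoint union of $t$-element sets $C_1,D_1,\ldots,C_m,D_m$, which we call {\em blocks}. Let $C=C_1\cup\cdots\cup C_m$ and $D=D_1\cup\cdots\cup D_m$. For each $i\in[m]$, distinguish an element $c_i$ of $C_i$ and an element $d_i$ of $D_i$, and set
$$P=C-\{c_1,\ldots,c_m\},\quad Q=D-\{d_1,\ldots,d_m\},\quad B=P\cup\{d_1,\ldots,d_m\}.$$
Thus $|P|=|Q|=s$ and $|B|=mt$. For a matrix $G\in\F^{P\times Q}$, let $A(G)$ be the matrix with rows $B$ and columns $E-B$ defined as follows.
\begin{enumerate}[(i)]
\item Column $c_i$ has ones in the rows $C_i-c_i$ and zeros elsewhere.
\item Row $d_i$ has ones in the columns $D_i-d_i$ and zeros elsewhere.
\item The submatrix with rows $P$ and columns $Q$ is $G$.
\end{enumerate}
Let $M(G)=M[I\,|\,A(G)]$.

\begin{lemma}
\label{basic}
For all $G\in\F^{P\times Q}$, the following hold.
\begin{enumerate}[{\rm (i)}]
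\item $M(G)$ has rank $mt$, each $C_i$ is a circuit, and each $D_i$ is a cocircuit. In particular, $M(G)$ is $t$-alternating.
\item The only circuits of $M(G)$ contained in $C$ are $C_1,C_2,\ldots,C_m$.
\item The dual of $M(G)$ is the matroid obtained by applying the construction to $G^{\mathsf T}$, with $C_i$ and $D_i$ interchanged for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
With respect to the basis $B$, the fundamental circuit of $c_i$ is $C_i$ and the fundamental cocircuit of $d_i$ is $D_i$. This gives (i). Columns from distinct blocks $C_i$ have disjoint supports, which gives (ii). Lastly, $M(G)^*$ is represented by $[A(G)^{\mathsf T}\,|\,I]$, which gives (iii).
\end{proof}

The matroid $M(0)$ is the direct sum of its blocks. If $G'-G$ has rank one and its column space is spanned by $u\in \F^P$, then the representations of $M(G)$ and $M(G')$ agree modulo $u$. So $M(G')$ is an elementary lift of an elementary quotient of $M(G)$. Hence $M(G)$ is reached from $M(0)$ by $\rk G$ steps of the kind used in~\cite[Section~6]{BCFS}, except that, after each step, the blocks are still circuits and cocircuits.

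\section{Proofs of Theorems~\ref{main1} and~\ref{main2}}
\label{proofs}

We keep the notation of Section~\ref{build}. We shall show that, for random $G$, the matroid $M(G)$ has many bases and is likely to be $t$-connected.

Call a subset $X$ of $E$ a {\em candidate} if $|X|=mt$ and, for all $i\in[m]$, we have $C_i\not\subseteq X$ and $D_i\cap X\ne\emptyset$. Let $K$ be the number of candidates.

\begin{lemma}
\label{count}
$K\ge (2^t-1)^{2m}/(mt)$.
\end{lemma}

\begin{proof}
For $0\le j\le s$, let $f_j$ be the number of $j$-element subsets of $C$ containing no block. Then $f_0+f_1+\cdots+f_s=(2^t-1)^m$. A set $X$ is a candidate if and only if $X\cap C$ and $D-X$ have the same size and neither contains a block. Therefore, by the Cauchy--Schwarz inequality,
$$K=\sum_{j=0}^s f_j^2\ge \frac{(2^t-1)^{2m}}{s+1}.$$
As $s+1\le mt$, the lemma follows.
\end{proof}

The matrix $Z$ in the next lemma is needed only in Section~\ref{flowers}.

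\begin{lemma}
\label{quarter}
Let $X$ be a candidate, let $Z\in \F^{P\times Q}$ be fixed, and let $G$ be random. Then $X$ is a basis of $M(G+Z)$ with probability at least $\frac14$.
\end{lemma}

\begin{proof}
Regard $\F^P$ as a subspace of $\F^B$. For each $i\in[m]$, choose $x_i\in X\cap D_i$, taking $x_i=d_i$ if $d_i\in X$. Let
$$X_0=(X\cap C)\cup\{x_1,x_2,\ldots,x_m\}.$$
By Lemma~\ref{basic}(ii), $X\cap C$ is an independent subset of $\F^P$. Modulo $\F^P$, the vectors $x_1,x_2,\ldots,x_m$ form a basis of $\F^B/\F^P$. Hence $X_0$ is independent, whatever the value of $G$.

Let $X-X_0=\{y_1,y_2,\ldots,y_h\}$, and note that this set is contained in $Q$. Expose the columns of $G$ not labelled by $X-X_0$, and then expose the columns $y_1,y_2,\ldots,y_h$ in turn. Suppose that $X_0\cup\{y_1,\ldots,y_{j-1}\}$ is independent, and let $W$ be its span. As $|X|=|B|$, the subspace $W$ has codimension $h-j+1$ in $\F^B$. Since $W+\F^P=\F^B$, the subspace $W\cap\F^P$ has codimension $h-j+1$ in $\F^P$. Now $y_j$ is the sum of a fixed vector and a random vector in $\F^P$. So, by Lemma~\ref{odlyzko}, $y_j\in W$ with probability at most $2^{-(h-j+1)}$. Therefore $X$ is a basis with probability at least
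$$\prod_{i=1}^h(1-2^{-i})\ge \frac12\Big(1-\sum_{i\ge 2}2^{-i}\Big)=\frac14.\qedhere$$
\end{proof}

We next turn to connectivity. Consider the following properties of $G$.
\begin{enumerate}[(P1)]
\item Every circuit of $M(G)$ with at most $9t$ elements is one of $C_1,\ldots,C_m$.
\item If $U\subseteq P$ and $W\subseteq Q$, where $|U|\ge 2t$ and $|W|\le \min\{|U|,s/2\}$, then $\rk G[U,Q-W]\ge t-1$.
\item Every cocircuit of $M(G)$ with at most $9t$ elements is one of $D_1,\ldots,D_m$.
\item If $U\subseteq Q$ and $W\subseteq P$, where $|U|\ge 2t$ and $|W|\le \min\{|U|,s/2\}$, then $\rk G[P-W,U]\ge t-1$.
\end{enumerate}

\begin{lemma}
\label{connected}
If $G$ satisfies {\rm (P1)--(P4)}, then $M(G)$ is $t$-connected.
\end{lemma}

\begin{proof}
Let $A=A(G)$, and let $(X,Y)$ be a partition of $E$ with $\lambda(X)\le t-2$. By interchanging $X$ and $Y$ if necessary, we may assume that $|X\cap(P\cup Q)|\le s$. By~(\ref{conn}), it suffices to show that $\lambda(X)=|X|$.

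We first bound $|X|$. The smaller of $X\cap P$ and $X\cap Q$ has at most $s/2$ elements. Suppose that $|X\cap P|\ge |X\cap Q|$ and $|X\cap P|\ge 2t$. Then, by (P2), $G[X\cap P,\,Y\cap Q]$ has rank at least $t-1$. This is a submatrix of $A[X\cap B,\,Y-B]$, contradicting Lemma~\ref{matrix}(ii). Similarly, by (P4), we cannot have both $|X\cap Q|\ge|X\cap P|$ and $|X\cap Q|\ge 2t$. Hence $|X\cap(P\cup Q)|<4t$. It follows that fewer than $4t$ distinguished elements lie in blocks that meet $X\cap(P\cup Q)$.

Every other distinguished element of $X$ is the only element of $X$ in its block. The elements $c_i$ of this type label non-zero columns of $A[Y\cap B,\,X-B]$ with disjoint supports. The elements $d_i$ of this type label non-zero rows of $A[X\cap B,\,Y-B]$ with disjoint supports. By Lemma~\ref{matrix}(ii), there are at most $t-2$ such elements altogether. Therefore $|X|<4t+4t+t=9t$.

Let $a$ and $b$ be the numbers of blocks $C_i$ and $D_i$, respectively, that are contained in $X$. Since the blocks are disjoint, (P1) and (P3) imply that $r(X)=|X|-a$ and $r^*(X)=|X|-b$. Thus
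$$\lambda(X)=|X|-(a+b)\ge (a+b)(t-1).$$
As $\lambda(X)\le t-2$, we deduce that $a+b=0$, and so $\lambda(X)=|X|$.
\end{proof}

\begin{lemma}
\label{likely}
Let $m\ge\max\{t,512\}$, and let $G$ be random. Then $M(G)$ is $t$-connected with probability at least $\frac{19}{20}$.
\end{lemma}

\begin{proof}
Note that $s\ge mt/2=n/4$. Suppose that (P1) fails, and let $C'$ be a circuit witnessing this. By Lemma~\ref{basic}(ii), $C'$ meets some $D_i$. By orthogonality, $|C'\cap D_i|\ge 2$, and so $C'$ contains an element $q$ of $Q$. Thus $q$ is in the span of some set of $9t-1$ other elements. There are at most $n^{9t}$ choices for $q$ and this set. For each choice, after exposing all columns of $G$ other than $q$, Lemma~\ref{odlyzko} shows that $q$ is in the span with probability at most $2^{9t-s}$. Since $2n\le(2m)^2$ and $m\ge 512$, it follows that (P1) fails with probability at most
$$(2n)^{9t}\,2^{-s}\le \left((2m)^{18}\,2^{-m/2}\right)^t\le 2^{-76}.$$

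Now consider (P2), and fix $u\ge 2t$. There are at most $n^{2u}$ admissible pairs $(U,W)$ with $|U|=u$. If $\rk G[U,Q-W]\le t-2$, then some $t-2$ rows of this matrix span all of the others. There are at most $2^u$ choices for these rows, and at least $u/2$ rows remain. As $|Q-W|\ge s/2$, Lemma~\ref{odlyzko} shows that, given the chosen rows, each remaining row independently lies in their span with probability at most $2^{t-s/2}$, which is less than one. So (P2) fails for some $U$ of size $u$ with probability at most $\eta^u$, where
$$\eta=2n^2\,2^{t/2-s/4}.$$
Since $n\ge 1024t\ge 2048$, we have $\eta\le 2n^2\,2^{-n/32}\le 2^{-41}$. Summing over $u$, we see that (P2) fails with probability at most $2^{-40}$.

By Lemma~\ref{basic}(iii), the same two bounds apply to (P3) and (P4). The result now follows from Lemma~\ref{connected}.
\end{proof}

\begin{proposition}
\label{exist}
Let $t\ge 2$ and $m\ge\max\{t,512\}$. Then there is a matrix $G$ such that $M=M(G)$ is $t$-connected and, for all $x>1$,
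$$\frac{\max\{T_M(x,0),\,T_M(0,x)\}}{T_M(1,1)}\le 5mt\left(\frac{x^t(x^t-x)}{(2^t-1)^2(x-1)^t}\right)^m.$$
\end{proposition}

\begin{proof}
Let $G$ be random. By Lemmas~\ref{quarter} and~\ref{likely}, for each candidate $X$, the probability that $M(G)$ is $t$-connected and has $X$ as a basis is at least $\frac14-\frac1{20}=\frac15$. By linearity of expectation, there is a choice of $G$ for which $M(G)$ is $t$-connected and has at least $K/5$ bases. Now apply Lemmas~\ref{upper}, \ref{basic}(i), and~\ref{count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
As $t\ge 3$ and $m\ge 4t\cdot 4^t$, we have $m\ge \max\{t,512\}$. Let $M$ be the matroid given by Proposition~\ref{exist}. For $x=2$, the bound in that proposition is
\begin{equation}\label{ratio}
5mt\left(\frac{2^t(2^t-2)}{(2^t-1)^2}\right)^m=5mt\left(1-\frac{1}{(2^t-1)^2}\right)^m\le 5mt\,e^{-m/4^t}.
\end{equation}
The last expression decreases with $m$ for $m\ge 4^t$. At $m=4t\cdot 4^t$, it equals $20t^2(4/e^4)^t$. Since $4/e^4<1/13$ and $t\ge 3$, this is at most $180/13^3$, which is less than $1/10$.
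\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
By Proposition~\ref{exist}, applied with $m$ arbitrarily large, it suffices to show that
\begin{equation}\label{need}
\left(\frac{x^2}{x-1}\right)^t\left(1-x^{1-t}\right)<(2^t-1)^2.
\end{equation}
If $t=2$, then (\ref{need}) says that $x^3<9(x-1)$, and this holds for $2\le x<x_0$.

Now let $x=2+\varepsilon$, where $\varepsilon=1/(t2^t)$. Then $x^2/(x-1)=4+\varepsilon^2/(1+\varepsilon)$. As $e^y\le 1+2y$ for $0\le y\le 1$, we have
$$4^{-t}\left(\frac{x^2}{x-1}\right)^t\le e^{t\varepsilon^2/4}\le 1+\frac{4^{-t}}{2t}.$$
Furthermore, by convexity,
$$x^{1-t}\ge 2^{1-t}\left(1-\frac{(t-1)\varepsilon}{2}\right)=2^{1-t}-\left(1-\frac1t\right)4^{-t}.$$
Since $0<1-x^{1-t}<1$, the left-hand side of (\ref{need}) is at most
$$4^t\left(1-2^{1-t}+\left(1-\frac1t\right)4^{-t}+\frac{4^{-t}}{2t}\right)=(2^t-1)^2-\frac1{2t}.$$
So (\ref{need}) holds in this case too.
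\end{proof}

\section{Flowers}
\label{flowers}

In this section, we prove Theorem~\ref{main3} by joining copies of the construction around a cycle. Let $k>t\ge 3$, and let $m=4t\cdot 4^t$. Let $E_1,E_2,\ldots,E_k$ be disjoint copies of the $2mt$-element set $E$ of Section~\ref{build}, with subscripts read modulo $k$. Write $P_i$, $Q_i$, and $B_i$ for the copies of $P$, $Q$, and $B$ in $E_i$. From now on, $P$, $Q$, and $B$ denote the unions of these copies.

Fix an $s\times s$ matrix $H$ that has $2t$ ones, no two in the same row or column, and has zeros elsewhere. Given matrices $G_i\in\F^{P_i\times Q_i}$ for $i\in[k]$, define $G\in\F^{P\times Q}$ by
$$G[P_i,Q_j]=
\begin{cases}
G_i, & \mbox{if $j=i$;}\\
H, & \mbox{if $j=i+1$; and}\\
0, & \mbox{otherwise.}
\end{cases}$$
Let $A=A(G)$ and $M=M(G)$, where the construction now uses $km$ blocks of each kind. By Lemma~\ref{basic}, $M$ is $t$-alternating with rank $kmt$. The submatrix of $A$ with rows and columns in $E_i$ is $A(G_i)$, and every non-zero entry of $A$ outside these $k$ submatrices lies in a copy of $H$.

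\begin{lemma}
\label{daisy}
The partition $(E_1,E_2,\ldots,E_k)$ is a $(4t+1)$-daisy of $M$.
\end{lemma}

\begin{proof}
Let $I$ be a non-empty proper subset of $[k]$, and let $X=\bigcup_{i\in I}E_i$. Distinct copies of $H$ use disjoint rows and disjoint columns. So, by Lemma~\ref{matrix}(ii), $\lambda(X)$ is $2t$ times the number of indices $i$ such that exactly one of $i$ and $i+1$ is in $I$. This number is two if and only if $I$ is consecutive.
\end{proof}

\begin{lemma}
\label{ringconn}
If $M(G_i)$ is $t$-connected for all $i\in[k]$, then $M$ is $t$-connected.
\end{lemma}

\begin{proof}
Let $(X,Y)$ be a partition of $E(M)$ with $\lambda(X)\le t-2$. For each $i$, let $\lambda_i$ be the connectivity of $X\cap E_i$ in $M(G_i)$, and let $S_i$ be a smallest one of $X\cap E_i$ and $Y\cap E_i$.

Let $I$ be a proper subset of $[k]$. After a cyclic relabelling, the submatrix of $A$ with rows and columns in $\bigcup_{i\in I}E_i$ is block triangular, with diagonal blocks $A(G_i)$. The rank of a block triangular matrix is at least the sum of the ranks of its diagonal blocks, whether or not they are square. So Lemma~\ref{matrix}(ii) gives $\sum_{i\in I}\lambda_i\le\lambda(X)$. In particular, $\lambda_i\le t-2$ for all $i$, and so $|S_i|\le\lambda_i$ by~(\ref{conn}). Hence
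\begin{equation}\label{minor}
\sum_{i\in I}|S_i|\le \lambda(X)\le t-2\quad\text{for all proper subsets $I$ of $[k]$.}
\end{equation}

Suppose that, for some $i$, one of $E_i-S_i$ and $E_{i+1}-S_{i+1}$ is contained in $X$ and the other is contained in $Y$. Then $G[P_i-S_i,\,Q_{i+1}-S_{i+1}]$ is a submatrix of one of the two matrices in Lemma~\ref{matrix}(ii). By~(\ref{minor}), it is obtained from $H$ by deleting at most $t-2$ rows and columns in total, so its rank exceeds $t$. This contradicts $\lambda(X)\le t-2$.

We may therefore assume that $E_i-S_i\subseteq Y$ for all $i$, so that $X=S_1\cup\cdots\cup S_k$. As $k>t$, it follows from (\ref{minor}) that some $S_j$ is empty. Applying (\ref{minor}) with $I=[k]-\{j\}$ gives $\lambda(X)\ge|X|$. Thus $M$ is $t$-connected by~(\ref{conn}).
\end{proof}

Recall that $K$ is the number of candidates in a single copy of $E$.

\begin{lemma}
\label{ringbases}
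The matrices $G_1,G_2,\ldots,G_k$ can be chosen so that each $M(G_i)$ is $t$-connected and $M$ has at least $(K/5)^k$ bases.
\end{lemma}

\begin{proof}
Let $G_1,G_2,\ldots,G_k$ be independent random matrices. For each $i$, fix a candidate $X_i\subseteq E_i$, and let $X=X_1\cup\cdots\cup X_k$. There are $K^k$ such sets $X$. So it suffices to show that, with probability at least $5^{-k}$, every $M(G_i)$ is $t$-connected and $X$ is a basis of $M$.

For $0\le i\le k$, let $L_i$ be the submatrix of $A[B-X,X-B]$ whose rows and columns lie in $E_1\cup\cdots\cup E_i$. Since $|X_j|=|B_j|$ for all $j$, each $L_i$ is square. Let $i\in[k]$, and suppose that $G_1,\ldots,G_{i-1}$ have been exposed and $L_{i-1}$ is non-singular. Write
$$L_i=\begin{pmatrix} L_{i-1} & V\\ U & N\end{pmatrix},\quad\text{where}\quad N=A(G_i)[B_i-X_i,\,X_i-B_i].$$
Then $L_i$ is non-singular if and only if $N-UL_{i-1}^{-1}V$ is. The non-zero entries of $U$ and $V$ come from copies of $H$. Thus $U$ and $V$ do not depend on $G_i$, the non-zero rows of $U$ lie in $P_i$, and the non-zero columns of $V$ lie in $Q_i$. Consequently,
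$$N-UL_{i-1}^{-1}V=A(G_i+Z)[B_i-X_i,\,X_i-B_i]$$
for some $Z\in\F^{P_i\times Q_i}$ determined by $G_1,\ldots,G_{i-1}$. By Lemma~\ref{matrix}(i), this matrix is non-singular exactly when $X_i$ is a basis of $M(G_i+Z)$. So, by Lemmas~\ref{quarter} and~\ref{likely}, with conditional probability at least $\frac14-\frac1{20}=\frac15$, the matrix $L_i$ is non-singular and $M(G_i)$ is $t$-connected.

Multiplying these conditional probabilities, we find that, with probability at least $5^{-k}$, every $M(G_i)$ is $t$-connected and $L_k$ is non-singular. In that case, $X$ is a basis of $M$ by Lemma~\ref{matrix}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main3}]
Choose $G_1,G_2,\ldots,G_k$ as in Lemma~\ref{ringbases}. By Lemmas~\ref{daisy} and~\ref{ringconn}, $M$ is $t$-connected and has a $(4t+1)$-daisy with $k$ petals, each of size $2mt=8t^24^t$. By Lemmas~\ref{upper} and~\ref{count},
$$\frac{\max\{T_M(2,0),\,T_M(0,2)\}}{T_M(1,1)}\le \left(5mt\left(\frac{2^t(2^t-2)}{(2^t-1)^2}\right)^m\right)^k.$$
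The quantity being raised to the power $k$ is the left-hand side of (\ref{ratio}), which we showed is at most $1/10$. This proves the theorem.
\end{proof}

Although no constant suffices, one can still ask how large the circuits and cocircuits of an $n$-element matroid must be in order to force~(\ref{mw}). Csikv\'ari's theorem shows that $(1+o(1))n^{1/4}$ elements are enough, while Theorem~\ref{main1} shows that $(\frac12-o(1))\log_2 n$ elements are not. We have not closed this gap. In our examples, the bases gain a factor of only about $1+4^{-t}$ from each pair of blocks, and we expect the logarithmic order to be correct.

\begin{conjecture}
There is a constant $c$ such that, for all $n\ge 2$, if every circuit and every cocircuit of an $n$-element matroid $M$ has at least $c\log_2 n$ elements, then $M$ satisfies~{\rm (\ref{mw})}.
\end{conjecture}

\end{document}
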